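\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\D}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tm}{T_{\mathrm{mix}}}

\begin{document}

\title[A short proof for mean field Swendsen--Wang dynamics]
{A short proof of the power law of order 1/4 for critical mean field
Swendsen--Wang dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Long, Nachmias, Ning and Peres showed that the Swendsen--Wang dynamics for
the Ising model on the complete graph $K_n$ has mixing time of order $1$
above the critical temperature, $n^{1/4}$ at it, and $\log n$ below it. We
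give a short proof of all three statements. At criticality we replace their
crossing argument by a Nash inequality, obtained by recoloring only the
components with at most $\sqrt n$ vertices. The critical case then needs
nothing about random graphs beyond the first two moments of the numbers of
such components.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Swendsen--Wang (SW) dynamics \cite{SW} samples from the Ising model by
recoloring whole clusters at once, and so avoids the low temperature
bottleneck of single-site dynamics. On $K_n$ the clusters are the components
of two Erd\H{o}s--R\'enyi graphs. Cooper, Dyer, Frieze and Rue \cite{CDFR}
used this to bound the mixing time by $O(\sqrt n)$ away from the critical
temperature. Long, Nachmias, Ning and Peres \cite{LNNP} then found its exact
order at every temperature. At the critical one it is $n^{1/4}$.

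Their proof fills a memoir, most of which serves the critical case. They
follow two copies of the magnetization until they cross, bound the
overshoot, and finish with a local central limit theorem. A separate
argument takes the chain through the critical window of the random graph.
All this calls for sharp estimates on the mean, the deviations and the limit
law of the barely supercritical giant component. Later work carried drift
and coupling arguments over to the Potts and random-cluster models
\cite{GSV,BS,BSZ} and proved cutoff at low temperature \cite{BSo}. We know
of no second proof of the exponent $1/4$.

In this paper we prove the full theorem without those estimates. The
stationary law is explicit, so fast mixing can be deduced from a lower bound
on the Dirichlet form, and this form can only decrease when the spins of the
large components are frozen. The large components are the source of the
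difficulties just listed. For the critical upper bound we use only their
total size, which is determined by the small components.

Several ingredients are borrowed. From \cite{LNNP} we take the drift
function $\phi$, the use of isolated vertices and of components of size
$O(\sqrt n)$ for local estimates, and the plan of the two non-critical
cases. Lemma~\ref{reduce} goes back to \cite{CDFR}, and an estimate like
Lemma~\ref{orbit} appears in \cite{BSo}. Measuring the giant by counting
small components is the method of Erd\H{o}s and R\'enyi \cite{ER}. Blanca,
Caputo, Sinclair and Vigoda \cite{BCSV}, building on Ullrich \cite{U},
compared SW with the chain that recolors only isolated vertices, and a chain
that resamples only the components below a given size is used in
\cite{BGPZ}. The route from isoperimetry to mixing through a Nash inequality
is that of \cite{DS,GMT}; see also \cite{LK}. Test functions have been used
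for lower bounds on SW by Li and Sokal \cite{LS} and, on critical cubic
graphs, by Miao \cite{M}.

\section{Statement of the result}

Fix $c>0$ and put $p=c/n$ and $q=1-p=e^{-2\beta}$. The Ising measure on
$\{-1,1\}^n$ is
$\pi(\sigma)\propto\exp(\beta\sum_{u<v}\sigma(u)\sigma(v))$. A step of the
SW dynamics from $\sigma$ has two stages.
\begin{enumerate}
\item[1.] Form a graph $\omega$ by joining each pair of vertices of equal
spin independently with probability $p$.
\item[2.] Give each component of $\omega$ an independent uniform spin.
\end{enumerate}
Let $P$ be the transition matrix. The mixing time $\Tm$ is the least $t$
such that $P^t(\sigma,\cdot)$ is within total variation distance $1/4$ of
$\pi$ for every $\sigma$.

\begin{theorem}[Long, Nachmias, Ning and Peres \cite{LNNP}]\label{main}
The SW dynamics on $K_n$ with $p=c/n$ satisfies
\begin{enumerate}
\item[(i)] $\Tm=\Theta(\log n)$ for $c>2$;
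\item[(ii)] $\Tm=\Theta(n^{1/4})$ for $c=2$;
\item[(iii)] $\Tm=\Theta(1)$ for $c<2$.
\end{enumerate}
\end{theorem}

Throughout, $n$ is large. A component is \emph{small} if it has at most
$\sqrt n$ vertices and \emph{large} otherwise. The letters $a$ and $C$
denote positive constants that may change from line to line. We write
$f\lesssim g$ for $f\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$.
Constants may depend on $c$ and on any parameter that is declared constant.

\section{Mixing time preliminaries}

Norms and inner products are taken with respect to $\pi$, and
$\D(f)=\langle f,f-Pf\rangle$ is the Dirichlet form. We use two textbook
facts \cite[Chapter 4 and Theorem 12.5]{LP}. Say that two laws
\emph{overlap} if their total variation distance is at most $1-a$. If
$P^t(\sigma,\cdot)$ and $P^t(\sigma',\cdot)$ overlap for all
$\sigma,\sigma'$, then $\Tm\lesssim t$. For a reversible ergodic chain and
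any nonconstant $f$,
\begin{equation}\label{test}
\Tm\ge\Big(\frac{\Var_\pi f}{\D(f)}-1\Big)\log2 .
\end{equation}

The Edwards--Sokal measure \cite{ES} gives the pair $(\sigma,\omega)$ weight
$(p/q)^{|\omega|}$ if $\sigma$ is constant on the components of $\omega$,
and weight $0$ otherwise; here $|\omega|$ is the number of edges. Its spin
marginal is $\pi$, and its two conditional laws are the two stages above.
Thus $Pf=\E\big[\E[f\mid\omega]\mid\sigma\big]$, and $P$ is reversible. Let
$\tilde\sigma$ be obtained from $(\sigma,\omega)$ by giving new independent
uniform spins to the \emph{small} components only.

\begin{lemma}\label{freeze}
For every function $f$ of the spins,
\[
\|f\|_2^2-\|Pf\|_2^2\ \ge\ \D(f)\ =\ \E\Var(f\mid\omega)\ \ge\
\tfrac12\,\E\big(f(\sigma)-f(\tilde\sigma)\big)^2 .
\]
\end{lemma}

\begin{proof}
We have $\langle f,Pf\rangle=\E\big(\E[f\mid\omega]^2\big)$, which gives the
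equality. This quantity is at least $\|Pf\|_2^2$ by Jensen's inequality. The
last expression in the lemma is the expected variance of $f$ given $\omega$
and the spins of the large components, and extra conditioning can only lower
an expected variance.
\end{proof}

Put $X(\sigma)=|\sum_v\sigma(v)|$. If $(\sigma_t)$ is the SW chain, then by
symmetry $X_t=X(\sigma_t)$ is a reversible Markov chain, the
\emph{magnetization chain}. Its \emph{states} are the integers $x\in[0,n]$
with $x\equiv n\pmod 2$. We write $P$ and $\pi$ also for its transition
matrix and stationary law.

\begin{lemma}\label{reduce}
If the laws of $X_t$ from any two initial states overlap, then
$\Tm\lesssim t+\log n$.
\end{lemma}

\begin{proof}
Couple two SW chains so that $X_t=X'_t$ with probability at least $a$, and
suppose this occurs. As $P(\sigma,\cdot)=P(-\sigma,\cdot)$, we may assume
that $\sigma_t$ and $\sigma'_t$ have the same sum. Then
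$\sigma'_t=\sigma_t\circ g$, where $g$ is a product of disjoint
transpositions. Update the first chain, using a graph $\omega$. Obtain $g'$
from $g$ by dropping each transposition whose two vertices are isolated in
$\omega$, and set $\sigma'_{t+1}=\sigma_{t+1}\circ g'$. This is an SW step
from $\sigma'_t$, using the graph $g(\omega)=g'(\omega)$. Now repeat. At
each step a given transposition is dropped with conditional probability at
least $q^{2n}\gtrsim1$. So with probability at least $1/2$ none is left
after $C\log n$ steps, and the chains agree.
\end{proof}

\section{Outline of the proof of Theorem \ref{main}}

To first order $X_{t+1}/n=\phi(X_t/n)$ for an explicit function $\phi$. When
$c\ne2$ this map is a contraction. It brings the chain into a region from
which the randomness of the small components produces overlap in one step.

When $c=2$ we use the drift only to bring $X_t$ down to $O(n^{4/5})$. Below
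that level the move $\sigma\to\tilde\sigma$ spreads $X$ over an interval
around its present value, of length about $n^{5/8}$ in the bulk of $\pi$.
The bulk has width $n^{3/4}$, so it consists of about $n^{1/8}$ such
intervals, and diffusion across them takes time $n^{1/4}$. A spectral gap
bound alone would lose a factor at this point. The quartic tail of $\pi$
gives a stronger inequality, Theorem~\ref{nash}, which loses nothing. The
lower bound is \eqref{test} with $f=X^2$.

\section{Random graph estimates}

Consider $G(m,p)$ with $m\le n$, and put
\[
\theta=mp,\qquad \eps=\max\{|\theta-1|,\,n^{-1/4}\},\qquad
\ell=\sqrt{n/\eps}.
\]
Let $\rho(\theta)$ be the largest root of $\rho=1-e^{-\theta\rho}$. Let
$N_k$ be the number of components of size $k$, with mean $\mu_k=\mu_k(m)$,
and let $L$ be the number of vertices in large components. Give the
components independent uniform spins, and let $S$ be the sum of the spins of
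all vertices in small components. Sums over $k$ run over $1\le k\le\sqrt n$
unless marked otherwise.

\begin{lemma}\label{moments}
Uniformly in $m\le n$:
\begin{enumerate}
\item[(i)] $\sum k^2\mu_k\lesssim\ell^2$ and
$\sum k^4\mu_k\lesssim n\eps^{-5}$. If $m\ge n/4$, then $\mu_1\asymp n$ and
$\sum k^2\mu_k\asymp\ell^2$.
\item[(ii)] $\Var(\sum w_kN_k)\lesssim\sum w_k^2\mu_k$ for all weights
$w_k\ge0$.
\item[(iii)] $|\E L-m\rho(\theta)|\lesssim\eps^{-3}$,
$\Var L\lesssim\ell^2$ and $\E S^2\lesssim\ell^2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{local}
Let $m\ge n/4$ and let $A$ be a constant. With probability $1-o(1)$ the
graph $G=G(m,p)$ is such that $\PP(S=y\mid G)\gtrsim1/\ell$ for all
$y\equiv m-L\pmod2$ with $|y|\le A\ell$.
\end{lemma}

The third lemma is needed only when $c>2$.

\begin{lemma}\label{unique}
If $\theta\ge\theta_0$ for a constant $\theta_0>1$, then $G(m,p)$ has at
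most one large component with probability $1-O(1/n)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{moments}]
We may assume $m\ge1$. If $\kappa_k$ is the probability that $G(k,p)$ is
connected, then
\begin{equation}\label{exact}
\mu_k(m)=\binom mk\kappa_k\,q^{k(m-k)} .
\end{equation}
By Cayley's formula,
$k^{k-2}p^{k-1}q^{k^2}\le\kappa_k\le k^{k-2}p^{k-1}$. Hence for
$k\le\sqrt n$,
\begin{equation}\label{borel}
k\mu_k=m\,b_k\,e^{O(k^2/n)}\prod_{i=0}^{k-1}\Big(1-\frac im\Big),
\qquad\text{where}\quad b_k=\frac{e^{-\theta k}(\theta k)^{k-1}}{k!}.
\end{equation}
The number $b_k$ is the probability that a Poisson$(\theta)$ branching
process has total size $k$, so $\sum_{k=1}^\infty b_k=1-\rho(\theta)$; see
\cite[Chapter 11]{AS}. Stirling's formula gives, for all $k\ge1$,
\begin{equation}\label{bk}
b_k\asymp k^{-3/2}(\theta e^{1-\theta})^{k-1}
\lesssim k^{-3/2}e^{-a(\theta-1)^2k}.
\end{equation}

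(i) For $k\le\sqrt n$ we obtain $\mu_k\lesssim nk^{-5/2}e^{-a\eps^2k}$, and
summing gives the upper bounds. If $m\ge n/4$, then the product in
\eqref{borel} is of order $1$ and $\theta e^{1-\theta}\ge e^{-C\eps^2}$. So
$\mu_k\gtrsim nk^{-5/2}$ for $k\le\max\{1,\eps^{-2}\}$, which gives the
lower bounds.

(ii) The expected number of ordered pairs of distinct components of sizes
$j$ and $k$ is $\mu_j(m)\mu_k(m-j)$. We have
$-\log q-1/m=(\theta-1)/m+O(n^{-2})\le C\eps/n$, because $m>n/c$ when
$\theta>1$. So for $j\le m$ and $j,k\le\sqrt n$, formula \eqref{exact} gives
\[
\mu_k(m-j)\le(1-j/m)^kq^{-jk}\mu_k(m)\le(1+Cjk\eps/n)\,\mu_k(m).
\]
Therefore
\[
\Var\Big(\sum w_kN_k\Big)\le\sum w_k^2\mu_k
+\frac C{\ell^2}\Big(\sum kw_k\mu_k\Big)^2,
\]
and we conclude by Cauchy--Schwarz and (i).

(iii) Since $L=m-\sum kN_k$ and $\E S^2=\sum k^2\mu_k$, the last two bounds
follow from (i) and (ii). The product in \eqref{borel} lies between
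$1-k^2/m$ and $1$, so $|k\mu_k-mb_k|\lesssim k^2b_k$ for $k\le\sqrt n$. By
\eqref{bk},
\[
|\E L-m\rho(\theta)|\lesssim\sum_{k=1}^\infty\min\{k^2,n\}\,b_k
\lesssim\min\{|\theta-1|^{-3},n^{3/4}\}=\eps^{-3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
By Lemma~\ref{moments}, $\Var N_1\lesssim n$ and
$\Var(\sum k^2N_k)\lesssim n\eps^{-5}=o(\ell^4)$. So with probability
$1-o(1)$ we have $N_1\asymp n$ and $\sum k^2N_k\asymp\ell^2$. Fix such a
graph. Write $S=S'+S''$, where $S'$ is the contribution of
$\lfloor N_1/2\rfloor$ isolated vertices. Then $S''$ has variance
$v\asymp\ell^2$. We claim that for some constant $D$ and all $|y|\le A\ell$,
\begin{equation}\label{coarse}
\PP\big(|S''-y|\le D\sqrt n\big)\gtrsim\sqrt n/\ell .
\end{equation}

The Berry--Esseen theorem \cite[Section XVI.5]{F} says that a sum of
independent centered variables, each bounded by $h$ in absolute value and
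with total variance $v$, has distribution function within $Ch/\sqrt v$ of
that of $N(0,v)$. Here $h=\sqrt n$, and the $N(0,v)$ density is at least
$a/\ell$ on $[-(A+1)\ell,(A+1)\ell]$. So if $D\sqrt n\le\ell$, the
probability in \eqref{coarse} is at least $(2aD-C)\sqrt n/\ell$, and we take
$D=C/a$. If $\ell<D\sqrt n$ for this $D$, then $\ell\asymp\sqrt n$, and
\eqref{coarse} holds with a larger $D$ by Chebyshev's inequality.

By Stirling's formula, $S'$ takes each value of the right parity in
$[-D\sqrt n,D\sqrt n]$ with probability at least $a/\sqrt n$. As $S'$ is
independent of $S''$, the lemma follows from \eqref{coarse}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{unique}]
We use Karp's exploration argument \cite{K}. Explore the components of two
distinct vertices $u,v$, processing one reached vertex per step. Give every
other vertex a sequence of independent $p$-coins. If it has not yet been
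reached, its $i$th coin decides whether it is joined to the $i$th processed
vertex. If the exploration stops after $k$ steps, then exactly $k-2$ of
these vertices have a success among their first $k$ coins. Writing $\C(u)$
for the component of $u$, we get
\[
\PP\big(|\C(u)\cup\C(v)|=k\big)\le
\PP\big(\mathrm{Bin}(m-2,1-q^k)=k-2\big).
\]
This binomial has mean $kh(k/m)+O(1)$, where $h(z)=(1-e^{-\theta z})/z\le c$
is strictly decreasing and $h(\rho(\theta))=1$. Put $g=m\rho(\theta)$. If
$|k-g|\ge g/4$, then $|h(k/m)-1|\ge a$, uniformly in
$\theta\in[\theta_0,c]$. If also $k>\sqrt n$, Chernoff's bound makes the
probability at most $e^{-a\sqrt n}$. Take a union bound over $u,v,k$. With
probability $1-O(1/n)$, every large component has more than $3g/4$ vertices,
while the union of any two has fewer than $5g/4$. So there cannot be two.
\end{proof}

\subsection{One step of the magnetization chain}

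Given $X_0=x$, the graph $\omega$ consists of independent graphs
$G(m_+,p)$ and $G(m_-,p)$, where $m_\pm=(n\pm x)/2$. We mark their
parameters and variables by $\pm$. Let $W_\pm$ be the sums of all the new
spins in the two graphs. Then $X_1=|W_++W_-|$. Also
$|W_\pm-S_\pm|\le L_\pm$, with equality if the graph has at most one large
component. For $u\in[0,1]$ define
\[
\phi(u)=\frac{1+u}2\,\rho\Big(\frac{c(1+u)}2\Big),
\]
so that $m_+\rho(\theta_+)=n\phi(x/n)$. When $c\le2$ we have
$\rho(\theta_-)=0$, and Lemma~\ref{moments}(iii) gives
\begin{equation}\label{drift}
\E(L_++L_-)\le n\phi(x/n)+C(\eps_+^{-3}+\eps_-^{-3}),\qquad
\E X_1\le\E(L_++L_-)+C(\ell_++\ell_-).
\end{equation}

\begin{lemma}\label{phi}
If $c<2$, then $\phi(u)\le\max\{u+1-2/c,\,0\}$. If $c=2$, then
$\phi(u)\le u-u^2/16$. If $c>2$, then $1/2\le\phi'\le\lambda$ on $[0,1]$ for
a constant $\lambda<1$, and $\phi$ has a fixed point $\gamma\in(1-2/c,1)$.
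\end{lemma}

\begin{proof}
If $z=\phi(u)>0$, then $2z/(1+u)=1-e^{-cz}$, that is,
\begin{equation}\label{inverse}
u=z+z\coth(cz/2)-1 .
\end{equation}
The function $z\coth(cz/2)$ tends to $2/c$ as $z\downarrow0$, and its
derivative $(\sinh cz-cz)/(\cosh cz-1)$ lies in $(0,1)$. Hence
$z<u+1-2/c<2z$. This settles $c<2$. For $c=2$ it gives $z>u/2$, and we
insert $z\coth z\ge1+z^2/4$, valid on $(0,1]$, into \eqref{inverse}. For
$c>2$ the function $\phi$ maps $[0,1]$ into $(0,1)$, so it has a fixed point
$\gamma\in(0,1)$, and $u=z=\gamma$ gives $\gamma>1-2/c$. By \eqref{inverse},
$\phi'$ is continuous on $[0,1]$ with values in $(1/2,1)$.
\end{proof}

\section{Supercritical case}

Let $c>2$ and fix a constant $b\in(1-2/c,\gamma)$. Write $\phi^t$ for the
$t$th iterate of $\phi$.

\begin{lemma}\label{superstep}
Let $X_0=un$ and let $A$ be a constant.
\begin{enumerate}
\item[(i)] $\PP(X_1\ge n\phi(u)-n^{2/3})\ge1/3$.
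\item[(ii)] If $u\ge b$, then $\E|X_1-n\phi(u)|\lesssim\sqrt n$.
\item[(iii)] If $u\ge b$, then $\PP(X_1=y)\gtrsim n^{-1/2}$ for all states
$y$ with $|y-n\phi(u)|\le A\sqrt n$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{orbit}
If $X_0=un\ge bn$, then for all $t\ge0$ and $s>0$,
\[
\PP\big(|X_t-n\phi^t(u)|>s\sqrt n\big)\lesssim 1/s+t/\sqrt n .
\]
\end{lemma}

\begin{proof}[Proof of part (i) of Theorem \ref{main}]
Choose a constant $t_0$ with $\phi^{t_0}(0)>b$. The map $\phi$ is increasing
and $1$-Lipschitz. So by Lemma~\ref{superstep}(i), from any initial state we
have $X_{t_0}\ge n\phi^{t_0}(0)-t_0n^{2/3}\ge bn$ with probability at least
$3^{-t_0}$. Run the chain for $t_1\asymp\log n$ further steps, where
$\lambda^{t_1}\le n^{-1/2}$. By Lemma~\ref{orbit} it is then within
$C\sqrt n$ of $\gamma n$ with conditional probability at least $1/2$.
Lemma~\ref{superstep}(iii) now gives
$\PP(X_{t_0+t_1+1}=y)\gtrsim n^{-1/2}$ for every state $y$ with
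$|y-\gamma n|\le\sqrt n$. So the laws from any two initial states overlap,
and $\Tm\lesssim\log n$ by Lemma~\ref{reduce}.

For the lower bound, start one chain at $n$ and another at a state $un$
nearest to $\gamma n$. For $t=\lfloor\frac14\log_2n\rfloor$ we have
$n\phi^t(1)-n\phi^t(u)\ge2^{-t}(1-u)n\gtrsim n^{3/4}$. By Lemma~\ref{orbit}
with $s=\log n$, the two laws of $X_t$ are at distance $1-o(1)$. Hence
$\Tm>t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{superstep}]
Since $\theta_+\ge c/2>1$, Lemma~\ref{moments}(iii) gives
$\E|L_+-n\phi(u)|+\E|S_+|\lesssim\sqrt n$. Together with Lemma~\ref{unique}
this yields $\E\big||W_+|-n\phi(u)\big|\lesssim\sqrt n$. The variable $W_-$
is symmetric and independent of $W_+$, so $\PP(X_1\ge|W_+|)\ge1/2$. Markov's
inequality now gives (i).

If $u\ge b$, then $\theta_-\le c(1-b)/2<1$, so
$\E|W_-|\le\E L_-+\E|S_-|\lesssim\sqrt n$. This proves (ii). Moreover, with
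probability at least $1/2$ the following all hold:
$|L_++W_--n\phi(u)|\le C\sqrt n$, and $G(m_+,p)$ has exactly one large
component and satisfies Lemma~\ref{local}. Then $X_1=y$ as soon as that
component gets spin $+1$ and $S_+=y-L_+-W_-$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{orbit}]
Let $\tau=\min\{t:X_t<bn\}$. Since $\phi\ge\phi(b)>b$ on $[b,1]$,
Lemma~\ref{superstep}(ii) and Markov's inequality give
$\PP(\tau<t)\lesssim t/\sqrt n$. By the same lemma, the numbers
$d_t=\E[\,|X_t-n\phi^t(u)|;\ \tau\ge t\,]$ satisfy
$d_{t+1}\le\lambda d_t+C\sqrt n$. As $d_0=0$, we get $d_t\lesssim\sqrt n$,
and Markov's inequality finishes the proof.
\end{proof}

\section{Subcritical case}

Let $c<2$ and $\delta=\min\{2/c-1,\,1/2\}$.

\begin{lemma}\label{substep}
If $X(\sigma)\le\delta n/2$, then $P(\sigma,\eta)\gtrsim2^{-n}$ for at least
three quarters of all $\eta\in\{-1,1\}^n$.
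\end{lemma}

\begin{proof}[Proof of part (iii) of Theorem \ref{main}]
Lemma~\ref{phi} gives $\phi(u)\le(1-\delta)u$, so
$\E X_{t+1}\le(1-\delta)\E X_t+Cn^{3/4}$ by \eqref{drift}. Hence there is a
constant $t_0$ such that $\PP(X_{t_0}\le\delta n/2)\ge1/2$ from every
initial state. Run two SW chains independently for $t_0$ steps. With
probability at least $1/4$, Lemma~\ref{substep} applies to both. The two
sets of configurations it provides share at least $2^{n-1}$ elements, so the
laws at the next step overlap. Thus $\Tm\lesssim1$, and clearly $\Tm\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{substep}]
Here $m_\pm\ge n/4$ and $\theta_\pm\le\frac c2(1+\frac\delta2)<1$. So
$\E L_\pm\lesssim1$, and with probability $1-o(1)$ there is no large
component. By Lemma~\ref{local}, $\PP(W_\pm=y)\gtrsim n^{-1/2}$ whenever
$|y|\le2\sqrt n$ and $y\equiv m_\pm\pmod2$. There are
$O(2^{m_\pm}/\sqrt n)$ ways to assign $m_\pm$ spins with sum $y$, and by
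symmetry they are equally likely. Therefore $P(\sigma,\eta)\gtrsim2^{-n}$ if
the sum of $\eta$ over each of the two spin classes of $\sigma$ lies in
$[-2\sqrt n,2\sqrt n]$. By Chebyshev's inequality a uniform $\eta$ violates
this with probability at most $(m_++m_-)/(4n)=1/4$.
\end{proof}

\section{Critical case}

Let $c=2$. At the state $x$ we have $\theta_\pm=1\pm x/n$, so both graphs
have the parameters
\[
\eps(x)=\max\{x/n,\,n^{-1/4}\},\qquad \ell(x)=\sqrt{n/\eps(x)} .
\]
The scale $n^{4/5}$ enters through the relation
\begin{equation}\label{scale}
\eps(x)^3\ell(x)=\sqrt{n\eps(x)^5}\lesssim1\qquad\text{for }x\lesssim n^{4/5}.
\end{equation}

We need a local form of the quartic limit law of Simon and Griffiths
\cite{SG}. Up to a factor $2$ at $x=0$, the probability $\pi(x)$ is
proportional to $2^{-n}\binom n{(n+x)/2}e^{\beta x^2/2}$, and
$\beta=1/n+O(n^{-2})$. Put
$I(u)=\sum_{k=1}^\infty\frac{u^{2k}}{2k(2k-1)}=\frac{u^2}2+\frac{u^4}{12}+O(u^6)$.
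The factor $2^{-n}\binom n{(n+x)/2}$ is at most $e^{-nI(x/n)}$ by Chernoff's
bound, and by Stirling's formula it is of order $n^{-1/2}e^{-nI(x/n)}$ when
$x\le n/2$. After normalizing,
\begin{equation}\label{pi}
\pi(x)\asymp n^{-3/4}e^{-x^4/(12n^3)}\quad\text{for }x\le n^{5/6},\qquad
\pi(x)\lesssim e^{-x^4/(12n^3)}\quad\text{for all }x .
\end{equation}

The upper bound on $\Tm$ follows from the next two statements.

\begin{lemma}\label{descent}
There is a constant $B$ such that, from any initial state, $X_t$ enters
$[0,Bn^{4/5}]$ within $n^{1/4}$ steps with probability $1-o(1)$.
\end{lemma}

\begin{theorem}[Nash inequality]\label{nash}
Let $A$ be a constant and let $f$ be a function of $X$ with $\E_\pi f=1$ and
$0\le f\le\exp(An^{1/5})$. If $r=\|f\|_2\ge1.1$, then
\[
\D(f)\gtrsim n^{-1/4}\,r^2(\log r)^{5/4}.
\]
\end{theorem}

\begin{proof}[Proof of the upper bound in part (ii) of Theorem \ref{main}]
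First let $X_0=x\le Bn^{4/5}$, and let $f_t(y)=P^t(x,y)/\pi(y)$. By
reversibility $f_{t+1}=Pf_t$, so by \eqref{pi} we have
$f_t\le1/\pi(x)\le\exp(An^{1/5})$ for a constant $A$. Put
$u_t=\log\|f_t\|_2$, a nonincreasing sequence. As long as
$u_{t+1}\ge\log1.1$, Lemma~\ref{freeze} and Theorem~\ref{nash} give
$u_{t+1}\le u_t-an^{-1/4}u_t^{5/4}$. By convexity of $u\mapsto u^{-1/4}$,
this implies
\[
u_{t+1}^{-1/4}\ge u_t^{-1/4}+\tfrac a4\,n^{-1/4}.
\]
The left side is at most $(\log1.1)^{-1/4}$, so this can last only
$O(n^{1/4})$ steps. From then on $\|f_t\|_2<1.1$, and the total variation
distance between the law of $X_t$ and $\pi$ is at most
$\frac12\|f_t-1\|_2<0.23$.

By Lemma~\ref{descent} and the strong Markov property, from an arbitrary
initial state this distance is at most $0.23+o(1)$ after $Cn^{1/4}$ steps.
So the laws from any two initial states overlap, and Lemma~\ref{reduce}
gives $\Tm\lesssim n^{1/4}$.
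\end{proof}

\subsection{Starting above $n^{4/5}$: Proof of Lemma \ref{descent}}

If $X_0=x\ge n^{4/5}$, then $\eps(x)^{-3}$ and $\ell(x)$ are at most
$n^{3/5}$. So for a large constant $B$ and $x>Bn^{4/5}$, Lemma~\ref{phi} and
\eqref{drift} give
\[
\E X_1\le x-\frac{x^2}{16n}+Cn^{3/5}\le(1-n^{-1/5})\,x .
\]
If $\tau$ is the entrance time of $[0,Bn^{4/5}]$, it follows that
$\PP(\tau>t)\le\E[X_t;\,\tau>t]\le n(1-n^{-1/5})^t$. This is $o(1)$ for
$t=\lfloor n^{1/4}\rfloor$.\qed

\subsection{Starting below $n^{4/5}$: Proof of Theorem \ref{nash}}

Let $K(x,y)=\PP(X(\tilde\sigma)=y\mid X(\sigma)=x)$, with $\tilde\sigma$ as
in Lemma~\ref{freeze}. The next lemma holds all the way down to $x=0$, so
the critical window of the random graph needs no separate treatment.

\begin{lemma}\label{spread}
Let $B$ be a constant. For all states $x\le Bn^{4/5}$ and $y$ with
$|y-x|\le3\ell(x)$, we have $K(x,y)\gtrsim1/\ell(x)$.
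\end{lemma}

\begin{proof}
Write $\eps=\eps(x)$ and $\ell=\ell(x)$. We may assume that the spins of
$\sigma$ sum to $x$. The large components keep their spins, so
$X(\tilde\sigma)=|L_+-L_-+S_++S_-|$.

The point is that the two graphs have almost the same expected numbers of
small components. For $i<\sqrt n$,
\[
\log\frac{m_+-i}{m_--i}=\frac{2x}{n-2i}+O(\eps^3)=\frac{2x}n+O(\eps^3),
\qquad x\log q=-\frac{2x}n+O(\eps^3),
\]
where we used $n^{-1/2}\le\eps^2$. For $k\le\sqrt n$ we have
$k\eps^3=o(1)$, so \eqref{exact} gives
\[
\frac{\mu_k(m_+)}{\mu_k(m_-)}
=\prod_{i=0}^{k-1}\Big(\frac{m_+-i}{m_--i}\,q^x\Big)=1+O(k\eps^3).
\]
By Lemma~\ref{moments}(i) and \eqref{scale},
\[
|\E(L_+-L_-)-x|=\Big|\sum_{k\le\sqrt n}k\big(\mu_k(m_+)-\mu_k(m_-)\big)\Big|
\lesssim\eps^3\ell^2\lesssim\ell .
\]
Now apply Lemma~\ref{moments}(iii) and Chebyshev's inequality. With
probability at least $1/2$, we have $|L_+-L_-+S_--x|\le C\ell$ and
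$G(m_+,p)$ satisfies Lemma~\ref{local}. On this event, given both graphs and
$S_-$, the sum $S_+$ equals $y-L_++L_--S_-$ with probability at least
$a/\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nash}]
We compare $\D$ with the Dirichlet form of a path and then use Cheeger's
argument on the path.

\emph{Step 1: blocks.} Fix a constant $B$ with $B^4>24A$. By \eqref{pi},
\begin{equation}\label{tail}
\sum_{x>Bn^{4/5}}\pi(x)\big(1+f(x)^2\big)=o(1).
\end{equation}
Set $x_0=0$ and $x_{j+1}=x_j+\ell(x_j)$, and let $J$ be the last index with
$x_J\le Bn^{4/5}$. For $0\le j\le J$, let $I_j$ be the set of states in
$[x_j,x_{j+1})$, let $\pi_j=\pi(I_j)$, and let $\bar f_j$ be the
$\pi$-average of $f$ on $I_j$.

On two adjacent blocks $\ell$ varies by a factor $1+o(1)$, and $\pi$ varies
by a bounded factor because of \eqref{scale} and \eqref{pi}. Hence
$\pi_{j+1}\asymp\pi_j$, and for $x\in I_j$ and $y$ in the same or the next
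block, Lemma~\ref{spread} gives $K(x,y)\gtrsim\pi(y)/\pi_j$.
Lemma~\ref{freeze} says that
$2\D(f)\ge\sum_{x,y}\pi(x)K(x,y)(f(x)-f(y))^2$. Keeping only these pairs and
using Jensen's inequality, we get
\begin{equation}\label{path}
\D(f)\gtrsim\sum_{j\le J}\sum_{x\in I_j}\pi(x)\big(f(x)-\bar f_j\big)^2
+\sum_{j<J}\pi_j\big(\bar f_{j+1}-\bar f_j\big)^2 .
\end{equation}

\emph{Step 2: isoperimetry.} Put $\Pi_i=\pi_i+\dots+\pi_J$ and
$R=n^{1/8}(\log r)^{-5/8}$. Note that $R\gtrsim1$, since
$\log r\le An^{1/5}$. We claim that
\begin{equation}\label{iso}
\min\{1/r,\ \Pi_i\}\lesssim R\,\pi_i\qquad(0\le i\le J).
\end{equation}
Let $s=n^{1/4}\eps(x_i)\ge1$. By \eqref{pi} and the inequality
$(x+y)^4\ge x^4+x^3y+y^4$ for $x,y\ge0$,
\[
\pi_i\asymp n^{-1/8}s^{-1/2}e^{-s^4/12},\qquad
\Pi_i\lesssim s^{-3}e^{-s^4/12}.
\]
If $s^4\ge\log r$, then $\Pi_i/\pi_i\lesssim n^{1/8}s^{-5/2}\le R$.
Otherwise $1/(r\pi_i)\lesssim n^{1/8}(\log r)^{1/8}r^{-11/12}\lesssim R$.
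This proves \eqref{iso}.

\emph{Step 3: Cheeger's argument.} Put $h_j=(\bar f_j-r)^+$ and
$H^2=\sum_j\pi_jh_j^2$. By Markov's inequality, the blocks with $h_j>0$ have
total mass at most $1/r\le10/11$. By \eqref{tail}, those with $h_j=0$ have
total mass at least $1/12$. Let $j_0$ be the first index with $h_{j_0}=0$.

Bound each nonzero $h_j^2$ by the sum of $|h_{i+1}^2-h_i^2|$ over the edges
$(i,i+1)$ between $j_0$ and $j$. The blocks $j$ that use a given edge have
total mass at most $1/r$. Their mass is also at most $12\Pi_i$: if
$i\ge j_0$ they all have $j>i$, and if $i<j_0$ then $\Pi_i\ge1/12$. So
\eqref{iso}, Cauchy--Schwarz and \eqref{path} give
\[
H^2\lesssim R\sum_{i<J}\pi_i\,|h_{i+1}-h_i|\,(h_{i+1}+h_i)
\lesssim R\,H\sqrt{\D(f)} .
\]

Finally $f^2\le rf+f\,(f-r)^+$, and taking expectations gives
$r^2\le r+r\|(f-r)^+\|_2$. By the triangle inequality, \eqref{tail} and
\eqref{path},
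\[
\frac r{11}\le r-1\le\|(f-r)^+\|_2\le H+C\sqrt{\D(f)}+o(1)
\le CR\sqrt{\D(f)}+o(1).
\]
Thus $\D(f)\gtrsim r^2/R^2$, as required.
\end{proof}

\subsection{The lower bound on the mixing time}

Let $\chi_m$ be the second moment of the sum of the spins in the Ising model
on $K_m$, with the same $p=2/n$ and $\beta$. Equivalently, $\chi_m$ is the
expected sum of the squared component sizes under the Edwards--Sokal measure
on $K_m$.

\begin{lemma}\label{chi}
For $0\le m\le n$ we have $\chi_m\lesssim n^{3/2}$ and
$(n-m)\chi_m\lesssim n^2$.
\end{lemma}

\begin{proof}[Proof of the lower bound in part (ii) of Theorem \ref{main}]
By \eqref{pi}, $\Var_\pi(X^2)\gtrsim n^3$. In view of \eqref{test} it
suffices to show that $\D(X^2)\lesssim n^{11/4}$.

Work under the Edwards--Sokal measure, and let $\C_1,\C_2,\dots$ be the
components of $\omega$. Their spins are independent given $\omega$, so
$\Var(X^2\mid\omega)=2\sum_{i\ne j}|\C_i|^2|\C_j|^2$. Given that a specified
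set of $k$ vertices is a component, the rest of the configuration has the
Edwards--Sokal law on $K_{n-k}$, because the weight factorizes. Hence
Lemmas~\ref{freeze} and~\ref{chi} give
\[
\D(X^2)=2\,\E\sum_i|\C_i|^2\chi_{n-|\C_i|}
\lesssim n^{3/2}\,\E\sum_{\C_i\text{ small}}|\C_i|^2
+n^2\,\E\sum_{\C_i\text{ large}}|\C_i| .
\]
Now condition on $\sigma$. By Lemma~\ref{moments}(i), the first expectation
on the right is $O(n^{5/4})$. By \eqref{drift} and $\phi(u)\le u$, the
second is at most $\E X+Cn^{3/4}\le\sqrt{\chi_n}+Cn^{3/4}\lesssim n^{3/4}$.
Both terms are therefore $O(n^{11/4})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{chi}]
Let $m\ge1$ and fix a vertex $v$ of $K_m$. Let $Y$ be the sum of the other
spins and put $y=\E Y^2$. Since $\E[\sigma(v)\mid Y]=\tanh\beta Y$, the
number $w=\E[\sigma(v)Y]$ equals $\E[Y\tanh\beta Y]\ge0$. Expanding the
square gives $y\le\chi_m\le2y+2$, and symmetry gives $\chi_m=m(1+w)$.

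We have $|\beta Y|\le2$, and $z\tanh z\le z^2-az^4$ on $[-2,2]$. As
$\E Y^4\ge y^2$, it follows that
\[
y\le m(1+w)\le m+m\beta y-am\beta^3y^2 .
\]
Since $\beta=1/n+O(n^{-2})$ and $y\le n^2$, this rearranges to
\[
\frac{n-m}n\,y+\frac m{n^3}\,y^2\lesssim n .
\]
The first term gives $(n-m)y\lesssim n^2$, and in particular $y\lesssim n$
when $m\le n/2$. The second gives $y\lesssim n^{3/2}$ when $m>n/2$.
\end{proof}

\end{document}
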